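\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[The entropy profiles of a $\mathrm{II}_1$-factor]{The entropy profiles of a $\mathrm{II}_1$-factor and the sharp form of Jung's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung proved that if a tracial von Neumann algebra has a $1$-bounded finite generating set containing an element $x$ with $\chi(x)>-\infty$, then all of its finite generating sets are $1$-bounded. We obtain this conclusion with free Hausdorff entropy in place of packing entropy and a determinant condition in place of $x$. We then show that the condition on $x$ cannot be dropped, answering a question of Hayes. Every separable, embeddable $\mathrm{II}_1$-factor has a $1$-bounded generating set, and this set may contain an element with any prescribed distribution of free entropy $-\infty$.

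More generally, we determine up to bounded error which functions occur as the covering entropy $s\mapsto\mathbb K_{e^{-s}}(G)$ of a finite generating set $G$. Every convex function of asymptotic slope $1$ occurs in every such factor, and these are the only functions that occur exactly when the factor is strongly $1$-bounded. For a free group factor one obtains precisely the Lipschitz functions $\phi$ with $\liminf_{s\to\infty}\phi'(s)\geq1$, and no diffuse algebra produces any others.
\end{abstract}
\maketitle

\section*{introduction}

Let $F$ be a finite set of selfadjoint generators for a tracial von Neumann algebra $(M,\tau)$. Voiculescu's microstate space $\Gamma(F;m,k,\gamma)$ is the set of tuples of selfadjoint $k\times k$ matrices whose moments of order at most $m$ are within $\gamma$ of those of $F$ \cite{V2}. The exponential growth rate of its $\epsilon$-covering number is denoted by $\mathbb K_\epsilon(F)$. We call
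\[ \phi_F(s)=\mathbb K_{e^{-s}}(F),\qquad s\geq0, \]
the \emph{profile} of $F$. By \cite{JL} the free entropy dimension is $\delta_0(F)=\limsup_{s\to\infty}\phi_F(s)/s$. The set $F$ is $1$-bounded if $\phi_F(s)-s$ is bounded above, or equivalently if its free packing entropy satisfies $\mathbb P^1(F)<\infty$.

The main theorem of \cite{J} says that if $F$ is $1$-bounded and some $x\in F$ has $\chi(x)>-\infty$, then every finite generating set of $M$ is $1$-bounded. Such an $M$ is called strongly $1$-bounded. Hayes \cite{H} characterized these algebras by finiteness of the $1$-bounded entropy, and many further examples were found in \cite{JR,S,HJK1,HJK2}. Hayes also showed that the assumption on $x$ is unnecessary when $F$ is a nonamenability set, and raised the question of removing it altogether (see \cite[Proposition A.16]{H} and the discussion preceding it).

In the other direction, the free group factors are now known to be isomorphic \cite{O} (see also \cite{S2}), so $\delta_0$ does depend on the generators in general. It is therefore natural to ask how much a profile can say about $M$, and whether Jung's theorem is the last word.

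We answer this up to bounded error, which is the precision at which $1$-boundedness is defined. All algebras below are separable and embed into an ultrapower of the hyperfinite $\mathrm{II}_1$-factor. Without embeddability every profile is $-\infty$.

First, both hypotheses of Jung's theorem can be relaxed. The model for \cite{J} was Besicovitch's theory of sets of finite Hausdorff $1$-measure, and it is noted there that a packing assumption is stronger than Besicovitch's. Theorem \ref{haus} shows that the free Hausdorff condition $\mathbb H^1(F)<\infty$ of \cite{JF} is enough. It also replaces the element $x$ by the assumption that $\sum_{x\in F}(x\otimes1-1\otimes x)^2$ has nonzero Fuglede--Kadison determinant. This covers both Jung's condition and Hayes's.

Second, some such assumption is needed in every factor that is not already strongly $1$-bounded. If $\mu$ is any distribution with free entropy $-\infty$, then \emph{every} $\mathrm{II}_1$-factor has a $1$-bounded generating set containing an element with distribution $\mu$. Also, if $\omega(s)\to\infty$, however slowly, then every $\mathrm{II}_1$-factor has a generating set $G$ which contains an element of finite free entropy and satisfies $\phi_G(s)\leq s+\omega(s)$ for large $s$. These two statements form Theorem \ref{sharp}.

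Our main result describes the profiles themselves. Let $\mathcal P(M)$ be the set of profiles of finite generating sets of $M$, and put
\begin{align*}
\mathcal C&=\{\phi:\ \phi\text{ is convex and }\phi(s)/s\to1\},\\
\mathcal L&=\{\phi:\ \phi\text{ is Lipschitz and }\operatorname*{ess\,lim\,inf}_{s\to\infty}\phi'(s)\geq1\}.
\end{align*}
All three sets are taken modulo bounded functions on $[0,\infty)$. Corollary \ref{main} states that for every $\mathrm{II}_1$-factor
\[ \mathcal C\subset\mathcal P(M)\subset\mathcal L. \]
The first inclusion is an equality if and only if $M$ is strongly $1$-bounded. The second is an equality for the interpolated free group factors and for every free product of two $\mathrm{II}_1$-factors. Thus any profile of any $\mathrm{II}_1$-factor is also a profile of $L(F_2)$, and no profile by itself forces strong $1$-boundedness. We do not know whether the second inclusion is an equality for every factor that is not strongly $1$-bounded.

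The main tool is a rounding lemma. Given scales $\epsilon<\eta$, any element can be moved by at most $\eta$ so that its relative microstates gain only a bounded amount of entropy between the two scales. The bound does not depend on $\eta/\epsilon$. We move the element onto the solution set of a system of long word equations, which plays the part of a lattice.

To solve the equations we use the trace-preserving flow from OpenAI's isomorphism theorem \cite{O}, which has its roots in \cite{VC}. The idea that a small perturbation can steer a long word to a target also comes from \cite{O}. What is added here is a system that constrains nearly all directions, together with a uniform count of its solutions. The count goes scale by scale, as in \cite{JR,HJK2}, and rests on recovering a tuple from a noisy copy, a device related to \cite{MS}. Our construction implies that the factors considered are finitely generated. This is already known from the recent solution of the generator problem (see the account in \cite{SB}), which we do not use.

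The paper is organized as follows. After fixing notation, Section 1 measures unitary orbits and proves the Hausdorff version of Jung's theorem. Section 2 sets up microstates relative to a hyperfinite subfactor. Section 3 solves the word equations and counts their solutions. Section 4 proves the rounding lemma and uses it to build generators. Section 5 states and proves the results on profiles.

\section*{notation}

Throughout, $(M,\tau)$ is an embeddable tracial von Neumann algebra with separable predual. Generating sets are finite, consist of selfadjoint elements, and are treated as tuples. We write $|\cdot|_2$ for the $L^2$-norm given by $\tau$ or by the normalized matrix trace $tr_k$. For a tuple, $|\cdot|_2$ and $\|\cdot\|$ denote the \emph{maximum} over its entries. We often use the inequality $|f(x)-f(y)|_2\leq\Lip(f)|x-y|_2$, valid for normal $x,y$ and for selfadjoint $x,y\in L^2(M)$.

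The letter $C$ denotes an absolute constant and $C_n$ a constant depending only on $n$. Both may change from line to line. For functions on $[0,\infty)$, $\phi\sim\psi$ means that $\phi-\psi$ is bounded.

Let $K_\epsilon(\Omega)$ be the least number of sets of diameter at most $\epsilon$ needed to cover $\Omega$. In a real normed space of dimension $d$, volume comparison gives
\begin{equation}\label{doub}
K_\epsilon(\Omega)\leq(5\lambda)^d\quad\text{if }\operatorname{diam}\Omega\leq\lambda\epsilon\text{ and }\lambda\geq1.
\end{equation}
We put $\mathbb K_\epsilon(F)=\inf_{m,\gamma}\limsup_k k^{-2}\log K_\epsilon(\Gamma(F;m,k,\gamma))$, with a fixed operator norm cutoff larger than $\|F\|$. By \eqref{doub} and \cite[Lemma 1.3]{J}, the conventions of \cite{J} give the same profile up to $\sim$.

\section{Unitary orbits and Hausdorff entropy}

For $F=(x_1,\dots,x_n)$ let $\Delta_F=\sum_i(x_i\otimes1-1\otimes x_i)^2\in M\bar\otimes M^{op}$, and set
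\[ \psi_F(s)=\tfrac12(\tau\otimes\tau)\log(1+e^{2s}\Delta_F),\qquad D(F)=\tfrac12(\tau\otimes\tau)\log\Delta_F. \]
The function $\psi_F$ is convex, $0\leq\psi_F'\leq1$, and $\psi_F(s)-s$ decreases to $D(F)\in[-\infty,\infty)$. The kernel of $\Delta_F$ consists of the Hilbert--Schmidt operators commuting with $F$. It is trivial exactly when $F''$ is diffuse, and then $\psi_F'(s)\to1$.

If $x$ has distribution $\mu$, then $D(x)=\iint\log|t-t'|\,d\mu(t)\,d\mu(t')$, which differs from $\chi(x)$ by a constant \cite{V2}. Hence $D(F)>-\infty$ whenever $F$ contains an element of finite free entropy. The same holds for a nonamenability set, since then $\Delta_F$ is invertible.

These definitions apply to matrix tuples $\xi$ as well. By polynomial approximation, $\psi_\xi$ is uniformly close to $\psi_F$ on any given compact interval when $\xi$ is a sufficiently good microstate for $F$.

\begin{lemma}\label{orbit}
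Let $\xi\in M_k^{sa}(\mathbb C)^n$ and $\epsilon=e^{-s}$. Up to factors $e^{\pm C_nk^2}$, the set $\{u\in U_k:|u\xi u^*-\xi|_2\leq\epsilon\}$ has Haar measure $e^{-k^2\psi_\xi(s)}$, and the $\epsilon$-covering and $\epsilon$-packing numbers of the unitary orbit of $\xi$ equal $e^{k^2\psi_\xi(s)}$.
\end{lemma}

\begin{proof}
Write $\asymp$ for equality up to such factors, and $\nu$ for Haar measure. Put $q(z)=|[z,\xi]|_2$ and $A_\epsilon=\{u\in U_k:q(u)\leq\epsilon\}$. Let $B_\infty\subset B_2$ be the unit balls of $M_k^{sa}(\mathbb C)$ for $\|\cdot\|$ and $|\cdot|_2$, and let $V=\exp(\ii B_\infty)$.

By \eqref{doub}, $U_k=\exp(\ii\pi B_\infty)$ is a union of $e^{Ck^2}$ sets of operator norm diameter at most $1/2$. If $u,v\in A_\epsilon$ lie in one of these, then $v^*u\in A_{2\epsilon}\cap V$. So $\nu(V)\asymp1$ and
\[ \nu(A_\epsilon\cap V)\leq\nu(A_\epsilon)\leq e^{Ck^2}\nu(A_{2\epsilon}\cap V). \]
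The map $z\mapsto e^{\ii z}$ from $B_\infty$ to $V$ changes $|\cdot|_2$-distances by a factor of at most $2$. It commutes with unitary conjugation, so it also changes $q$ by a factor of at most $2$. Since $\nu$ is a multiple of Hausdorff measure, we get
\[ \nu(A_\epsilon)\asymp\vol(B_\infty\cap\{q\leq\epsilon\})/\vol B_\infty. \]
Here we used that doubling $\epsilon$ multiplies the numerator by at most $2^{k^2}$.

It is standard that $\vol B_\infty\asymp\vol B_2$. Hence $B_2$ is covered by $e^{Ck^2}$ translates of $\frac12B_\infty$, and the same translation argument lets us replace $B_\infty$ by $B_2$. The set $B_2\cap\{q\leq\epsilon\}$ lies between $E$ and $\sqrt{n+1}\,E$, where
\[ E=\{z=z^*:\langle(1+\epsilon^{-2}\Delta_\xi)z,z\rangle\leq1\}. \]
As $\vol E=e^{-k^2\psi_\xi(s)}\vol B_2$, the first claim follows. The second follows from the first by homogeneity of the orbit, because $\psi_\xi$ is $1$-Lipschitz.
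\end{proof}

Define $\theta_F(s)$ in the same way as $\phi_F(s)$, but counting the largest number of microstates whose unitary orbits are more than $e^{-s}$ apart. This function is nonnegative and nondecreasing. Orbits were counted in this way in \cite{HS}, and $\sup\theta_F$ is the $1$-bounded entropy of \cite{H}. The second assertion below is due to Hayes.

\begin{lemma}\label{split}
If $F$ generates $M$, then $\phi_F\sim\psi_F+\theta_F$, and $\sup\theta_F$ does not depend on $F$. If $M$ is diffuse, then $\phi_F\in\mathcal L$.
\end{lemma}

\begin{proof}
Take a largest family of orbits that are more than $\epsilon$ apart. A set of diameter $\epsilon$ meets at most one of them, and their $\epsilon$-neighborhoods cover the microstate space. The first assertion now follows from Lemma \ref{orbit} and \eqref{doub}.

Let $G$ be another generating set and choose a polynomial map $P$ with $|P(F)-G|_2<\epsilon/5$. Every sufficiently good microstate for $G$ is within $\epsilon/4$ of $P(\xi)$ for a good microstate $\xi$ for $F$. Since $P$ is equivariant and Lipschitz, $\theta_G(|\log\epsilon|)\leq\sup\theta_F$.

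Finally, $\theta_F(s+1)-\theta_F(s)$ is bounded, by \eqref{doub} and the first assertion. So $\theta_F$ is equivalent to a nondecreasing Lipschitz function. For diffuse $M$ we have $\psi_F'\to1$, and the last assertion follows.
\end{proof}

Recall the definition of $\mathbb H^1(F)$ from \cite{JF}. Let $H^{k^2}_\epsilon(\Omega)$ be the infimum of $\sum_j(\operatorname{diam}\Omega_j)^{k^2}$ over countable covers of $\Omega$ by sets of diameter at most $\epsilon$. One substitutes this for $K_\epsilon$ in the definition of $\mathbb K_\epsilon(F)$, lets $\epsilon\to0$, and takes the supremum over cutoffs. Our choice of norm changes $\mathbb H^1(F)$ by at most $C_n$. Since $\mathbb P^1(F)<\infty$ implies $\mathbb H^1(F)<\infty$, the next theorem contains \cite[Theorem 3.2]{J}.

\begin{theorem}\label{haus}
Suppose $F$ generates $M$, $D(F)>-\infty$ and $\mathbb H^1(F)<\infty$. Then $M$ is strongly $1$-bounded, and $\phi_G\sim\psi_G$ for every generating set $G$.
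\end{theorem}

\begin{proof}
It suffices to show that $\theta_F$ is bounded. Indeed, Lemma \ref{split} then gives $\phi_G\sim\psi_G$, so every $G$ is $1$-bounded. Also $M$ is diffuse, so we may adjoin a semicircular element to $F$.

If $n=\#F=1$, then $\theta_F=0$. Let $n\geq2$, fix $\epsilon=e^{-s_0}$, $m$ and $\gamma$, and put $L=\theta_F(s_0)+D(F)$. Choose $0<\delta<1$ such that adding an element of $\delta B_\infty^n$ to an $(m,\gamma/2)$-microstate gives an $(m,\gamma)$-microstate, with the cutoff increased by $1$. Let $Z$ be uniformly distributed on $B_\infty^n$. The probability that $\delta Z$ lies in a given set of diameter $r$ is at most $(Cr/\delta)^{nk^2}$. As $n\geq2$, there is $r_0>0$, independent of $k$, such that this is at most $(re^{-L})^{k^2}$ for $r\leq r_0$.

Pass to a smaller microstate space, inside the $(m,\gamma/2)$-microstates, on which $\psi_\xi(s)\geq s+D(F)-1$ whenever $r_0\leq e^{-s}\leq\epsilon$. For infinitely many $k$ it contains at least $e^{k^2(\theta_F(s_0)-1)}$ orbits that are more than $\epsilon$ apart. Choose one of them uniformly at random, choose a uniform point on it, and add an independent copy of $\delta Z$. This defines a probability measure on the $(m,\gamma)$-microstates.

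By conditioning on $Z$ and applying Lemma \ref{orbit}, we see that a set of diameter $r\in[r_0,\epsilon]$ has measure at most $(re^{C_n-L})^{k^2}$. The same bound holds for $r\leq r_0$ by the choice of $r_0$. Thus $H_\epsilon^{k^2}\geq e^{k^2(L-C_n)}$. Since $m$ and $\gamma$ were arbitrary, $\theta_F(s_0)\leq\mathbb H^1(F)-D(F)+C_n$.
\end{proof}

\section{Microstates relative to a hyperfinite subfactor}

From now on $M$ is a $\mathrm{II}_1$-factor and $R\subset M$ is a hyperfinite subfactor with $R'\cap M=\mathbb C$. Such a subfactor exists by \cite{P1}. We adapt the relative microstates of \cite{J,H} to this setting.

Consider maps $\rho:M\to M_k(\mathbb C)$, not assumed linear, with $\rho(x^*)=\rho(x)^*$ and $\|\rho(x)\|\leq\|x\|$. A \emph{condition} $\cO$ requires $\rho$ to preserve finitely many $*$-moments of elements of $M$ to within a given tolerance. Fix maps $\iota_k:R\to M_k(\mathbb C)$ of this kind which satisfy each condition on $R$ for all large $k$. Let $\Xi_k(\cO)$ be the set of $\rho$ that satisfy $\cO$ and extend $\iota_k$.

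Any two embeddings of $R$ into a matrix ultraproduct are unitarily conjugate. So $\Xi_k(\cO)$ is nonempty for large $k$. For the same reason, if $G$ generates $M$ and $k$ is large, then every sufficiently good microstate for $G$ has a unitary conjugate within any prescribed distance of $\{\rho(G):\rho\in\Xi_k(\cO)\}$.

A tuple $y$ of selfadjoint elements defines a pseudometric $d_y(\rho,\rho')=|\rho(y)-\rho'(y)|_2$. Put
\begin{align*}
\kappa_\epsilon(y)&=\inf_{\cO}\limsup_{k\to\infty} k^{-2}\log K_\epsilon(\Xi_k(\cO),d_y),\\
\kappa_{\eta,\epsilon}(y)&=\inf_{\cO}\limsup_{k\to\infty} k^{-2}\log\sup_B K_\epsilon(B,d_y),
\end{align*}
where $B$ runs over the subsets of $\Xi_k(\cO)$ of $d_y$-diameter at most $\eta$. Entries of $y$ that lie in $R$ affect neither quantity.

In statements about these maps, $o(1)$ denotes an error that becomes uniformly small when $\cO$ is fine enough and $k$ is large. For $f$ real and Lipschitz and $b=b^*\in R$ we have
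\begin{equation}\label{comp}
\begin{gathered}
d_{y'}\leq d_y+2|y-y'|_2+o(1),\\
d_{f(y)}\leq\Lip(f)\,d_y+o(1),\qquad d_{byb}\leq\|b\|^2d_y+o(1).
\end{gathered}
\end{equation}
The next lemma is immediate from the definitions, \eqref{doub} and \eqref{comp}.

\begin{lemma}\label{basic}
Let $y,y'$ be $n$-tuples, let $z$ be any tuple, and let $\lambda\geq1$.
\begin{enumerate}
\item $\kappa_\epsilon(y)\leq\kappa_\eta(y)+\kappa_{\eta,\epsilon}(y)$ and $\kappa_{\eta,\epsilon}(y)\leq\kappa_{\eta,\sigma}(y)+\kappa_{\sigma,\epsilon}(y)$.
\item $\kappa_{\eta,\epsilon}(y,z)\leq\kappa_{\eta,\epsilon}(y)+\kappa_{\eta,\epsilon}(z)$ and $\kappa_{\lambda\epsilon,\epsilon}(y)\leq n\log5\lambda$.
\item If $|y-y'|_2\leq\lambda\epsilon$, then $|\kappa_\epsilon(y)-\kappa_\epsilon(y')|\leq n\log20\lambda$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{link}
If the $n$-tuple $G=(x,Y)$ generates $M$ and $x\in R$, then
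\[ \psi_x(s)+\kappa_{e^{-s}}(Y)-C_n\leq\phi_G(s)\leq\psi_G(s)+\kappa_{e^{-s}}(Y)+C_n. \]
\end{lemma}

\begin{proof}
Let $\epsilon=e^{-s}$ and $\Omega=\{\rho(G):\rho\in\Xi_k(\cO)\}$. For large $k$, Lemma \ref{orbit} gives $e^{k^2(\psi_x(s)-C)}$ unitaries $u$ for which the matrices $u\iota_k(x)u^*$ are more than $\epsilon$ apart. The sets $u\Omega u^*$ are then more than $\epsilon$ apart. They lie in any given microstate space for $G$ once $\cO$ is fine enough. This proves the lower bound.

For the upper bound, pick a point in each member of an optimal $\epsilon$-cover of $\Omega$. The $2\epsilon$-neighborhoods of their orbits cover all sufficiently good microstates for $G$. Now apply Lemma \ref{orbit} and \eqref{doub}.
\end{proof}

We next arrange for the two bounds to agree. Say that $Y$ is \emph{dominated} by a positive element $b$ if there is a constant $L\geq1$ with $y^2\leq Lb^2$ for every entry $y$ of $Y$. Then $\Delta_Y$ is at most a multiple of $b^2\otimes1+1\otimes b^2$, so
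\begin{equation}\label{dom}
\psi_{(x,Y)}(s)\leq\tfrac12(\tau\otimes\tau)\log\big(1+e^{2s}(\Delta_x+b^2\otimes1+1\otimes b^2)\big)+O(1).
\end{equation}

Fix $x_0\in R$ with uniform distribution on $[0,1]$, and let $p=1_{[1/2,1]}(x_0)$. Given a nonincreasing function $\beta:(0,\infty)\to[0,1/4]$ that tends to $0$, put
\[ f(t)=\exp\big(-\operatorname{Leb}\{s:\beta(s)>t^2\}\big),\qquad b_\beta=f(x_0),\qquad x_\beta=x_0b_\beta. \]
Then $b_\beta$ is a positive contraction with trivial kernel, and $b_\beta^2\geq p$. If $\beta\leq\beta_0$, then $b_\beta^2\geq b_{\beta_0}^2$.

\begin{lemma}\label{anchor}
If $Y$ generates $M$ and is dominated by $b_\beta$, then $G=(x_\beta,Y)$ satisfies
\[ \phi_G(s)\sim\int_0^s(1-\beta)+\kappa_{e^{-s}}(Y). \]
\end{lemma}

\begin{proof}
Let $t,t'$ be independent and uniform on $[0,1]$, and let $T=\max(t,t')$. Since $f$ is nondecreasing,
\[ |t-t'|f(T)\leq|tf(t)-t'f(t')|\leq f(T). \]
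As $\log|t-t'|$ is integrable, this and \eqref{dom} show that both $\psi_{x_\beta}$ and $\psi_G$ are equivalent to
\[ \mathbb E\log^+(e^sf(T))=\int_0^s\operatorname{Prob}(-\log f(T)\leq r)\,dr. \]
The integrand equals $1-\beta(r)$ almost everywhere, because $T^2$ is uniform on $[0,1]$. Apply Lemma \ref{link}.
\end{proof}

\section{A system of word equations}

Fix $n=2^L$ with $L\geq1$, fix an integer $m\geq1$, and put $\eta_0=(nm)^{-1/2}$. In this section $n$-tuples carry the norm $|a|=(n^{-1}\sum_j|a_j|_2^2)^{1/2}$. We construct $n-1$ equations in $n$ unitary unknowns. They can be solved within distance $C\eta_0$ of a free starting point, and a ball of that radius contains few solutions.

Let $r_\ell=n-2^{-\ell}n$ for $0\leq\ell\leq L$. An index $i\in\{1,\dots,n-1\}$ has \emph{level} $\ell$ if $r_{\ell-1}<i\leq r_\ell$, and in that case we put $p_i=4^\ell nm$. Take disjoint ordered sets $I_i$ with $\#I_i=p_i$. Take a function $\nu\mapsto j(\nu)\in\{1,\dots,n\}$ that assumes each value $p_i/n$ times on $I_i$. In the free group $\Lambda$ on letters $a_1,\dots,a_n$ and $c_\nu$, $\nu\in\bigcup_i I_i$, define
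\[ w_i=\prod_{\nu\in I_i}c_\nu a_{j(\nu)}. \]
For $\nu\in I_i$ let $g_\nu$ be the initial segment of $w_i$ that ends with $c_\nu$. The $a_j$ and the $g_\nu$ form another free basis of $\Lambda$. The Jacobian of the words in the variables $a_j$ has entries
\[ J_{ij}=\sum_{\nu\in I_i,\ j(\nu)=j}g_\nu\in\mathbb R\Lambda. \]
We write $h(g)$ for the Fourier coefficients of $h\in C_r^*(\Lambda)$. A \emph{free Haar family} is a family of $*$-free Haar unitaries.

\begin{lemma}\label{inv}
Fix $1\leq\ell\leq L$, put $r=r_\ell$, and let $J$ denote the first $r$ rows of the Jacobian. There is an $n\times r$ matrix $h$ over $C_r^*(\Lambda)$, a norm limit of matrices over $\mathbb R\Lambda$, such that $Jh=1$, $hJ$ is a projection of unnormalized trace $r$, and $\sum_j|h_{ji}|_2^2\leq16\cdot4^\ell/p_i$ for each $i\leq r$.
\end{lemma}

\begin{proof}
Let $T_{ij}=p_i^{-1/2}J_{ij}$. Let $P_\nu$ be the projection of $\ell^2(\Lambda)$ onto the reduced words, in the new basis, that begin with $g_\nu$. Write $T^*=A+B$, where
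\[ (B\xi)_j=\sum_{i\leq r}\ \sum_{\nu\in I_i,\ j(\nu)=j}p_i^{-1/2}g_\nu^{-1}P_\nu\xi_i \]
and $A$ is given by the same formula with $1-P_\nu$ in place of $P_\nu$.

The range of $g_\nu^{-1}(1-P_\nu)$ is spanned by words beginning with $g_\nu^{-1}$, so these ranges are orthogonal. Since $\sum_\nu P_\nu\leq1$,
\[ \|A\xi\|^2\geq\sum_i(1-p_i^{-1})\|\xi_i\|^2\geq\Big(1-\frac1{4n}\Big)\|\xi\|^2. \]
Cauchy--Schwarz gives $\|B\xi\|^2\leq(r/n)\sum_i\sum_{\nu\in I_i}\|P_\nu\xi_i\|^2\leq(1-2^{-\ell})\|\xi\|^2$. Hence $\|T^*\xi\|\geq2^{-\ell-2}\|\xi\|$, and so $\|T^*(TT^*)^{-1}\|\leq2^{\ell+2}$. Take $h=T^*(TT^*)^{-1}\operatorname{diag}(p_i^{-1/2})$.
\end{proof}

The next lemma is the flow of \cite{O}, with several driving variables. We include a proof.

\begin{lemma}\label{flow}
Let $(a,c)$ be a free Haar family. Let $S=(S_i)$ be finitely many selfadjoint elements of trace zero, generating a unital algebra $\mathcal B$ that is free from $(a,c)$. For $h_{ji}\in\mathbb R\Lambda$, the equation
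\[ \dot a_j=\ii H_ja_j,\qquad H_j=\sum_{i,g}h_{ji}(g)\,g(a,c)S_i\,g(a,c)^*, \]
with $c$ and $S$ constant, has a unitary solution for all time. The joint distribution of $(a,c,S)$ is constant along it.
\end{lemma}

\begin{proof}
The right side is a polynomial in $a$ and $a^*$, and $H_j$ is selfadjoint. So the solution is unitary, global and real analytic. Time differentiation of polynomials is given by the derivation $\delta$ of the algebraic free product $\mathbb C\Lambda*\mathcal B$ with $\delta(a_j)=\ii H_ja_j$ and $\delta(c_\nu)=\delta(S_i)=0$. By analyticity it suffices to show that $\tau\circ\delta=0$ at time zero.

The algebras $\mathcal B_g=g\mathcal Bg^{-1}$, $g\in\Lambda$, are free. Let $\mathcal A$ be the algebra they generate. For $g\in\Lambda$ we have $\delta(g)=\ii X_gg$, where $X_g$ is a sum of centered elements of these algebras. Therefore $\delta(b)=\ii[X_g,b]$ for $b\in\mathcal B_g$. It follows that $\delta$ preserves each space $\mathcal Ag$, and $\tau$ vanishes on this space when $g\neq1$.

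It remains to consider $\mathcal A$. The functional $\tau\circ\delta$ vanishes on scalars and commutators, so we need only test cyclically reduced words $b_1\cdots b_q$ in centered letters. If $q=1$, then $\delta(b_1)$ is a commutator. If $q\geq2$, then $\tau(\delta(b_1\cdots b_q))$ is a combination of terms $\tau(X_gb')$, where $b'$ is a cyclic rotation of the word. Each term vanishes, because reduced words of different lengths are orthogonal.
\end{proof}

\begin{lemma}\label{solve}
Let $(a,c,t)$ be a free Haar family, where $t=(t_1,\dots,t_{n-1})$, and let $\gamma>0$. There is $a'$ in $W^*(a,c,t)$ such that $(a',c)$ is a free Haar family,
\[ \Big(\frac1n\sum_j\|a_j'-a_j\|^2\Big)^{1/2}\leq80\eta_0,\qquad\text{and}\qquad|w_i(a',c)-t_i|_2<\gamma\ \text{ for all }i. \]
\end{lemma}

\begin{proof}
We treat the levels $\ell=1,\dots,L$ in turn. Suppose that the current $a$, together with $c$ and the $t_i$ of level at least $\ell$, is a free Haar family. For $i$ of level $\ell$ write $t_iw_i(a,c)^*=e^{\ii S_i}$, with $S_i$ uniform on $[-\pi,\pi]$. These $S_i$ are free from one another and from $(a,c)$. Let $h'$ be a matrix over $\mathbb R\Lambda$ close to the matrix $h$ of Lemma \ref{inv}. Run the flow of Lemma \ref{flow} for time $1$, using the columns of $h'$ of level $\ell$.

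For $i\leq r_\ell$,
\[ \dot w_i\,w_i^*=\ii\sum_{i'\text{ of level }\ell}\ \sum_g(Jh')_{ii'}(g)\,gS_{i'}g^{-1}. \]
The elements $gS_{i'}g^{-1}$ are free and centered at all times. So the right side is $\ii S_i$ if $i$ has level $\ell$, and $0$ if $i$ has lower level, up to an error of $|\cdot|_2$-norm less than $\gamma/L$ when $h'$ is close enough to $h$. By integration, the words of level $\ell$ end within $\gamma/L$ of their targets, and the earlier words move by less than $\gamma/L$. The new $a$ lies in the algebra generated by $a$, $c$ and the $t_i$ of level $\ell$, so the inductive hypothesis is preserved.

Free centered selfadjoint elements satisfy $\|\sum x_l\|\leq\max\|x_l\|+2(\sum|x_l|_2^2)^{1/2}$ \cite{VA}. Since $\|S_i\|=\sqrt3\,|S_i|_2=\pi$, this gives $\|H_j\|\leq4|H_j|_2$. There are $2^{-\ell}n$ indices of level $\ell$, and for each of them $\sum_j|h_{ji}|_2^2\leq16\eta_0^2$. Thus, for $h'$ close to $h$,
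\[ \Big(\frac1n\sum_j\|H_j\|^2\Big)^{1/2}\leq30\cdot2^{-\ell/2}\eta_0. \]
Summing over $\ell$ proves the lemma.
\end{proof}

We now count matrix solutions. For tuples $c,t$ of $k\times k$ unitaries, let $\Omega(c,t;\gamma)$ be the set of $a\in U_k^n$ such that $|w_i(a,c)-t_i|_2\leq\gamma$ for all $i$, and $|tr_k\,g(a,c)|\leq\gamma$ for all $g\neq1$ of length at most $1/\gamma$. Let $Z$ be an $n$-tuple of independent complex Ginibre matrices with $\mathbb E|Z_j|_2^2=1$.

\begin{lemma}\label{noise}
Let $1\leq\ell\leq L$ and $0<\sigma\leq8^{-\ell}\eta_0$. If $\gamma$ is small enough and $k$ is large enough, then for all $c,t$ there is a Borel map $\Phi$ on $M_k(\mathbb C)^n$ with
\[ \mathbb E|\Phi(a+\sigma Z)-a|^2\leq C2^{-\ell}\sigma^2\qquad\text{for all }a\in\Omega(c,t;\gamma). \]
\end{lemma}

\begin{proof}
Let $z$ be a standard circular element. Then $1+\sigma z$ is invertible. Let $e$ be the unitary in its polar decomposition, and put $\lambda=\tau(e^*)$. As $e$ is the unitary nearest to $1+\sigma z$, we have $1-|\lambda|^2\leq|e-1|_2^2\leq4\sigma^2\leq1/16$.

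Let $h'$ be a matrix over $\mathbb R\Lambda$ close to the matrix $h$ of Lemma \ref{inv}. Given $Y\in M_k(\mathbb C)^n$, let $v_j$ be the polar unitary of $Y_j$ and let $\alpha_g$ be conjugation by $g(v,c)$. Define
\[ \zeta_i=\lambda^{1-p_i}\big(t_iw_i(v,c)^*-\lambda^{p_i}\big),\qquad \Phi(Y)_j=\Big(\lambda+\sum_{i\leq r_\ell}\sum_gh'_{ji}(g)\,\alpha_g(\zeta_i)\Big)v_j. \]
This is a fixed polynomial in unitaries. It suffices to bound the limit of the error along any sequence of choices of $(a,c,t)$ with $k\to\infty$ and $\gamma\to0$.

For $Y=a+\sigma Z$ we have $v_j=e_ja_j$, where $e_j$ is the polar unitary of $1+\sigma Z_ja_j^*$. The $Z_ja_j^*$ are again independent Ginibre matrices. By asymptotic freeness \cite{VF} we may therefore compute in the following limit model: $(a,c)$ is a free Haar family, $t_i=w_i(a,c)$, and the $e_j$ are copies of $e$, free from one another and from $(a,c)$. In this model $(v,c)$ is a free Haar family, free from $W^*(e_1,\dots,e_n)$. So the translates of that algebra under the $\alpha_g$ are free.

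Write $e_j^*=\lambda+f_j$, so that $a_j=(\lambda+f_j)v_j$. Substituting this into $w_i$ gives
\[ t_iw_i(v,c)^*=\prod_{\nu\in I_i}\big(\lambda+\alpha_{g_\nu}(f_{j(\nu)})\big),\qquad\text{so}\qquad\zeta_i=\sum_{\nu\in I_i}\alpha_{g_\nu}(f_{j(\nu)})+\zeta_i'. \]
Here $\zeta_i'$ is a sum of orthogonal reduced words of length at least $2$. For $i\leq r_\ell$ we have $p_i\sigma^2\leq16^{-\ell}$, and hence
\[ |\zeta_i'|_2^2\leq\sum_{q\geq2}\binom{p_i}{q}(5\sigma^2)^q\leq C(p_i\sigma^2)^2. \]

The first two letters of a word occurring in $\alpha_g(\zeta_i')$ lie in the translates indexed by $gg_\nu$ and $gg_{\nu'}$, for distinct $\nu,\nu'\in I_i$. The element $g_\nu^{-1}g_{\nu'}$ determines $\nu$ and $\nu'$, so these two indices determine $i$ and $g$. The vectors $\alpha_g(\zeta_i')$ are therefore pairwise orthogonal. They are also orthogonal to the $\alpha_g(f_j)$, which are pairwise orthogonal with squared norm $1-|\lambda|^2$. It follows that
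\[ n|\Phi(Y)-a|^2=(1-|\lambda|^2)\sum_{j,j'}|(1-h'J)_{jj'}|_2^2+\sum_{i\leq r_\ell}\sum_j|h'_{ji}|_2^2\,|\zeta_i'|_2^2. \]
With $h$ in place of $h'$, the first term is at most $4\sigma^2(n-r_\ell)=4\cdot2^{-\ell}n\sigma^2$. The second is at most $C\sum_{i\leq r_\ell}4^\ell p_i\sigma^4\leq C4^{-\ell}n\sigma^2$. Taking $h'$ close enough to $h$ finishes the proof.
\end{proof}

\begin{lemma}\label{count}
Let $\epsilon\geq e^{-n}\eta_0$. If $\gamma$ is small enough and $k$ is large enough, then for all $c,t$, every $B\subset\Omega(c,t;\gamma)$ of diameter at most $300\eta_0$ satisfies $K_\epsilon(B)\leq e^{Cnk^2}$.
\end{lemma}

\begin{proof}
We use Shannon entropy $H$ and mutual information $I$; see \cite{CT}. The space $M_k(\mathbb C)^n$ has real dimension $2nk^2$. If $Z$ is independent of $(X,W)$, the Gaussian channel bound gives, for any function $\Phi$,
\begin{equation}\label{channel}
I(X;X+\sigma Z\mid W)\leq nk^2\sigma^{-2}\,\mathbb E|X-\Phi(W)|^2.
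\end{equation}

Let $\Sigma\subset B$ be a maximal set with mutual distances greater than $\epsilon/2$, so that $K_\epsilon(B)\leq\#\Sigma$. Let $X$ be uniform on $\Sigma$. For $1\leq q\leq n$ put $\sigma_q=8^{-q}\eta_0$ and $Y_q=X+\sigma_qZ^{(q)}$, with independent copies $Z^{(q)}$ of $Z$. By \eqref{channel} and the bound on the diameter, $I(X;Y_1)\leq Cnk^2$. By \eqref{channel} and Lemma \ref{noise} with $\ell=\min(q,L)$,
\[ I(X;Y_{q+1}\mid Y_1,\dots,Y_q)\leq Cnk^2(2^{-q}+n^{-1}). \]
The chain rule now gives $I(X;Y_n)\leq Cnk^2$.

Since $\sigma_n\leq\epsilon$, we have $|Y_n-X|\leq2\epsilon$ with probability at least $3/4$. By \eqref{doub}, a ball of radius $2\epsilon$ contains at most $e^{Cnk^2}$ points of $\Sigma$. Therefore
\[ H(X\mid Y_n)\leq\log2+Cnk^2+\tfrac14\log\#\Sigma. \]
As $\log\#\Sigma=I(X;Y_n)+H(X\mid Y_n)$, the lemma follows.
\end{proof}

\section{Rounding}

We return to $R\subset M$. The next lemma rounds a pair $y$, and at the same time stores an element $z$ in the result. We use the following case of \cite[Theorem 0.1]{P2}: if $R_1\subset M_1$ are $\mathrm{II}_1$-factors with $R_1'\cap M_1=\mathbb C$, then for every separable subalgebra of the ultrapower $M_1^{\mathcal U}$ there is a Haar unitary in $R_1^{\mathcal U}$ free from it.

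\begin{lemma}\label{round}
Let $y$ be a pair of selfadjoint elements of $M$ and let $0<\eta\leq1$. For every sufficiently small $\epsilon>0$ there is $\gamma>0$ with the following property. For every selfadjoint contraction $z\in M$ there is a selfadjoint pair $y'$ in $M$ such that:
\begin{enumerate}
\item[(a)] $|y'-y|_2\leq\eta$;
\item[(b)] $\kappa_{\eta,\epsilon}(y')\leq C+\kappa_\gamma(z)$;
\item[(c)] if $y''$ is a selfadjoint pair in $L^2(M)$ with $|y''-y'|_2\leq2\epsilon$, then the $|\cdot|_2$-distance from $z$ to $W^*(R,y'')$ is at most $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m$, depending only on $y$ and $\eta$, with $\eta\sqrt{2m}\geq400(1+\|y\|)$. Let $N$ be the least power of $2$ such that $n=2N^2\geq|\log\epsilon|$. We use Section 3 with these $n$ and $m$. Put
\[ A=\frac{\eta}{200\eta_0}\geq2N(1+\|y\|). \]
Then $\epsilon/4A\geq e^{-n}\eta_0$. Let $\gamma_0\leq\epsilon$ be small enough for Lemma \ref{count} at the scale $\epsilon/4A$, and put $\gamma=\gamma_0/4$.

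Write $R=M_N(\mathbb C)\otimes R_1$ and $M=M_N(\mathbb C)\otimes M_1$, so that $R_1'\cap M_1=\mathbb C$. Fix an orthonormal basis $(E_l)$ of $M_N(\mathbb C)$ consisting of selfadjoint unitaries. Each selfadjoint element of $M$ is uniquely of the form $N^{-1}\sum_lE_l\otimes x_l$, with selfadjoint coefficients $x_l\in M_1$. In this way the pair $y$ corresponds linearly to an $n$-tuple $x$, and
\begin{equation}\label{coef}
|x|\leq|y|_2\leq\sqrt2\,|x|,\qquad\|x\|\leq N\|y\|.
\end{equation}
Similarly $z$ has coefficients $z_1,\dots,z_{n/2}$ of norm at most $N$. Put $z_i=0$ for $i>n/2$.

Choose a free Haar family $(v,c,t)$ in $R_1^{\mathcal U}$ that is free from $M_1$. The unitaries $a_j=e^{\ii x_j/A}v_j$, $c_\nu$ and $e^{\ii z_i/N}t_i$ again form a free Haar family. Apply Lemma \ref{solve} to it to obtain $a'$. Then
\[ \|a_j'v_j^*-1\|\leq80\sqrt n\,\eta_0+\tfrac12<\tfrac45, \]
so $a_j'=e^{\ii x_j'/A}v_j$ with $x_j'$ selfadjoint and $\|x_j'\|\leq A$. On $[-1,1]$ the function $r\mapsto e^{\ii r}$ multiplies distances by a factor between $4/5$ and $1$. Hence $|x'-x|\leq100A\eta_0=\eta/2$.

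Now lift $x',v,c,t$ to sequences, and keep a single suitable term of each. With the same notation, we obtain $x'$ in $M_1$ and unitaries $v,c,t$ in $R_1$ such that $\|x'\|\leq A$, $|x'-x|<2\eta/3$, and
\begin{equation}\label{approx}
|\tau(g(a',c))|<\gamma,\qquad|w_i(a',c)-e^{\ii z_i/N}t_i|_2<\gamma
\end{equation}
for all $i$ and all $g\neq1$ of length at most $1/\gamma_0$. Let $y'$ be the pair with coefficients $x'$. Then (a) follows from \eqref{coef}.

For (b), let $k'=\lfloor k/N\rfloor$ and let $e$ be a minimal projection of $M_N(\mathbb C)$. Choose isometries $V_k:\mathbb C^{k'}\to\mathbb C^k$ with $|V_kV_k^*-\iota_k(e)|_2\to0$. For $\rho\in\Xi_k(\cO)$, the map $\rho_1=V_k^*\rho(\cdot)V_k$ preserves any given moments of $M_1$ up to $o(1)$. Choose unitaries $v^{(k)},c^{(k)},t^{(k)}$ within $o(1)$ of $\rho_1(v),\rho_1(c),\rho_1(t)$. They do not depend on $\rho$. Put
\[ a(\rho)_j=e^{\ii\rho_1(x_j')/A}v_j^{(k)},\qquad t(\rho)_i=e^{\ii\rho_1(z_i)/N}t_i^{(k)}. \]
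The first two inequalities in \eqref{coef} also hold for the difference of two embeddings of $M$ that agree on $M_N(\mathbb C)$. Passing to ultraproducts, we get
\begin{gather*}
A|a(\rho)-a(\rho')|-o(1)\leq d_{y'}(\rho,\rho')\leq2A|a(\rho)-a(\rho')|+o(1),\\
|t(\rho)_i-t(\rho')_i|_2\leq d_z(\rho,\rho')+o(1).
\end{gather*}

Take a subset of $\Xi_k(\cO)$ of $d_{y'}$-diameter at most $\eta$. Cut it into at most $K_\gamma(\Xi_k(\cO),d_z)$ pieces of $d_z$-diameter at most $\gamma$. By \eqref{approx}, $\rho\mapsto a(\rho)$ maps the piece containing $\rho'$ into $\Omega(c^{(k)},t(\rho');\gamma_0)$. The image has diameter at most $200\eta_0+o(1)$. By Lemma \ref{count}, the piece is a union of at most $e^{Cn(k')^2}\leq e^{2Ck^2}$ sets of $d_{y'}$-diameter at most $\epsilon$. This proves (b).

For (c), let $Q=W^*(R,y'')$ and form $x''$ and $a''$ from $y''$ by the same formulas. Then $a''$ lies in $Q\cap M_1$, and $|a''-a'|\leq2\epsilon$. A word of level $1$ contains each variable $4m$ times. So by \eqref{approx}, for $i\leq n/2$ the unitary $w_i(a'',c)t_i^*\in Q\cap M_1$ is within $9mn\epsilon$ of $e^{\ii z_i/N}$. Apply a Lipschitz function on the circle that sends $e^{\ii r}$ to $r$ for $|r|\leq1$. We find that $z$ is within $CNmn\epsilon$ of $Q$. This tends to $0$ with $\epsilon$, because $m$ is fixed and $n=O(|\log\epsilon|)$.
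\end{proof}

\begin{corollary}\label{round2}
Let $e\in R$ be a projection, let $y$ be a selfadjoint $n$-tuple in $eMe$, and let $0<\epsilon\leq\eta\leq1$. There is a selfadjoint $n$-tuple $y'$ in $eMe$ with $\|y'\|\leq\|y\|$, $|y'-y|_2\leq\eta$ and $\kappa_{\eta,\epsilon}(y')\leq Cn$.
\end{corollary}

\begin{proof}
By Lemma \ref{basic} we may take $n=1$. Apply Lemma \ref{round} to the pair $(y,0)$, with $z=0$ and a scale at most $\epsilon/2$, to get $\tilde y$. Let $f$ be truncation to $[-\|y\|,\|y\|]$ and put $y'=ef(\tilde y_1)e$. Then $|y'-y|_2\leq\eta$. By \eqref{comp}, $d_{y'}\leq d_{\tilde y}+o(1)$ and $d_{\tilde y}\leq d_{y'}+4\eta+o(1)$. Hence $\kappa_{\eta,\epsilon}(y')\leq\kappa_{6\eta,\epsilon/2}(\tilde y)\leq C$.
\end{proof}

Iterating the rounding lemma gives generators whose relative entropy grows as slowly as we like.

\begin{theorem}\label{flat}
Let $b\in R$ be a positive contraction with trivial kernel, and let $\epsilon_i$ decrease to $0$. There is a generating $5$-tuple $Y$ for $M$, dominated by $b$, such that $\kappa_{\epsilon_i,\epsilon_{i+1}}(Y)\leq C$ for all large $i$.
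\end{theorem}

\begin{proof}
Fix a sequence $(\zeta_j)$, every tail of which is $|\cdot|_2$-dense in the selfadjoint contractions of $M$. We construct pairs $y_j$ and a subsequence $(\eta_j)$ of $(\epsilon_i)$, starting with $y_0=0$ and $\eta_1\leq1$.

Suppose $y_{j-1}$ and $\eta_j$ are given. Let $f_j$ be a Lipschitz function such that $f_j\circ\arctan$ is truncation to $[-\|y_{j-1}\|,\|y_{j-1}\|]$. Put $b_j=\max(b,\delta_j)^{-1}$, with $\delta_j>0$ so small that
\begin{equation}\label{weight}
\pi\Lip(f_j)\,|1-bb_j|_2\leq\eta_j.
\end{equation}
Choose $\eta_{j+1}\leq\eta_j/2$ so that $\Lip(f_j)\|b_j\|^2\eta_{j+1}\leq\eta_j$, and so that Lemma \ref{round} applies to $y_{j-1}$ with $(\eta,\epsilon)=(\eta_j,\eta_{j+1})$. Let $\gamma$ be the number it provides. Corollary \ref{round2} and \eqref{doub} give a selfadjoint contraction $z_j$ with $|z_j-\zeta_j|_2\leq1/4$ and $\kappa_\gamma(z_j)\leq C$. Lemma \ref{round} with $z=z_j$ then gives $y_j$ with
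\[ |y_j-y_{j-1}|_2\leq\eta_j,\qquad\kappa_{\eta_j,\eta_{j+1}}(y_j)\leq C. \]
The $y_j$ converge to a selfadjoint pair $y$ in $L^2(M)$, and $|y-y_j|_2\leq2\eta_{j+1}$.

Let $X=b\arctan(y)b$, let $x_1,x_2$ be selfadjoint generators of $R$, and put $Y=(b,bx_1b,bx_2b,X)$. This tuple is dominated by $b$. Since $b$ has trivial kernel, $Y$ generates $Q=W^*(R,y)$.

We show that $Q=M$. By Lemma \ref{round}(c), every selfadjoint contraction is within $1/4$ of $Q$. So in the basic construction $\langle M,e_Q\rangle$, every unitary $u\in M$ satisfies
\[ \Tr(e_Que_Qu^*)=|E_Q(u)|_2^2\geq7/8. \]
Let $T$ be the element of least $L^2(\Tr)$-norm in the closed convex hull of the projections $ue_Qu^*$. It commutes with $M$, so it is a scalar, because $Q'\cap M=\mathbb C$. Also $\Tr T\leq1$ and $\Tr(Te_Q)\geq7/8$. Hence $[M:Q]\leq8/7<2$, and $Q=M$ by \cite{Jo}.

It remains to bound the entropy. By \eqref{weight}, $f_j(b_jXb_j)$ is within $\eta_j$ of $f_j(\arctan y)$, which is within $2\eta_j$ of $y_{j-1}$. So by \eqref{comp}, a set of $d_X$-diameter at most $\eta_{j+1}$ has $d_{y_j}$-diameter at most $C\eta_j$. It is therefore a union of $e^{Ck^2}$ sets of $d_{y_j}$-diameter at most $\eta_{j+1}$.

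Each of these has $d_{y_{j+1}}$-diameter at most $4\eta_{j+1}$, so it is in turn a union of $e^{Ck^2}$ sets of $d_{y_{j+1}}$-diameter at most $\eta_{j+2}$. Since $|X-b\arctan(y_{j+1})b|_2\leq2\eta_{j+2}$, these last sets have $d_X$-diameter at most $6\eta_{j+2}$. Thus $\kappa_{\eta_{j+1},\eta_{j+2}}(Y)\leq C$ for all $j\geq1$. This suffices, as $(\eta_j)$ is a subsequence of $(\epsilon_i)$.
\end{proof}

\section{The profiles of a $\mathrm{II}_1$-factor}

We begin with the sharpness of the two hypotheses in Jung's theorem.

\begin{theorem}\label{sharp}
Let $M$ be a separable, embeddable $\mathrm{II}_1$-factor.
\begin{enumerate}
\item Let $\mu$ be a compactly supported probability measure on $\mathbb R$ with $\iint\log|t-t'|\,d\mu(t)\,d\mu(t')=-\infty$. Then $M$ has a generating $6$-tuple $G$ that contains an element with distribution $\mu$ and satisfies $\mathbb P^1(G)=-\infty$. In particular $G$ is $1$-bounded.
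\item Let $\omega(s)\to\infty$. Then $M$ has a generating $6$-tuple $G$ that contains an element of finite free entropy and satisfies $\phi_G(s)\leq s+\omega(s)$ for all large $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $\omega(s)\to\infty$, choose $s_i\uparrow\infty$ with $\omega(s)\geq i^2$ for $s\geq s_i$. For any admissible $b$, Theorem \ref{flat} with $\epsilon_i=e^{-s_i}$ gives a generating tuple $Y$, dominated by $b$, with $\kappa_{\epsilon_i}(Y)=O(i)$. Hence
\begin{equation}\label{slow}
\kappa_{e^{-s}}(Y)=o(\omega(s)).
\end{equation}
Taking $b=1$ and $G=(x_0,Y)$ in Lemma \ref{link} proves (2).

For (1), embed $L^\infty(\mu)\bar\otimes L^\infty[0,1]$ in $R$, preserving the trace, and let $x$ be the first coordinate. Divide $(0,1]$ into infinitely many intervals $I_j$ of positive length. Let $b$ take the constant value $\delta_j\in(0,1]$ on $\mathbb R\times I_j$, where $\delta_j$ is so small that
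\[ \operatorname{Leb}(I_j)^2\iint\log(|t-t'|^2+2\delta_j^2)\,d\mu(t)\,d\mu(t')\leq-1. \]
The bounded operator $T=\Delta_x+b^2\otimes1+1\otimes b^2$ then satisfies $(\tau\otimes\tau)\log T=-\infty$. So $\omega(s)=-\frac12(\tau\otimes\tau)\log(e^{-2s}+T)$ tends to infinity. Take $Y$ as in \eqref{slow} and put $G=(x,Y)$. By Lemma \ref{link} and \eqref{dom},
\[ \phi_G(s)-s\leq-\omega(s)+o(\omega(s))\longrightarrow-\infty.\qedhere \]
\end{proof}

By adjusting the orbits we can cancel the relative entropy exactly.

\begin{theorem}\label{convex}
For every separable, embeddable $\mathrm{II}_1$-factor $M$ and every $\phi\in\mathcal C$, there is a generating $6$-tuple $G$ with $\phi_G\sim\phi$.
\end{theorem}

\begin{proof}
Take $\phi$ convex. Its right derivative increases to $1$. Let
\[ \beta_0(s)=\min\big(\tfrac14,\ 1-\phi'(s)+s^{-1/2}\big). \]
Take $Y$ from Theorem \ref{flat} with $b=b_{\beta_0}$ and $\epsilon_i=\exp(-2^i)$. The numbers $d_i=\kappa_{\epsilon_{i+1}}(Y)-\kappa_{\epsilon_i}(Y)$ are nonnegative and bounded. So the function
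\[ \theta(s)=\sum_{i\geq1}d_i\min(1,2^{-i}s) \]
is concave, $\theta(s)\sim\kappa_{e^{-s}}(Y)$, and $0\leq\theta'(s)=O(1/s)$.

Put $\beta=\min(\beta_0,\,1-\phi'+\theta')$. This function is nonincreasing, and it equals $1-\phi'+\theta'$ for large $s$. Since $\beta\leq\beta_0$, the tuple $Y$ is dominated by $b_\beta$. By Lemma \ref{anchor}, $G=(x_\beta,Y)$ has $\phi_G\sim(\phi-\theta)+\theta=\phi$.
\end{proof}

To obtain all of $\mathcal L$ we need a supply of new entropy at every scale. Suppose $M=P*W^*(S_1,S_2,\dots)$, where the $S_i$ are free semicircular elements of norm $1$. After moving two of them into $P$, we may assume that $P$ is a $\mathrm{II}_1$-factor. Choose $R\subset P$ with $R'\cap P=\mathbb C$. The relative commutant of a diffuse subalgebra of a free factor lies in that factor, so $R'\cap M=\mathbb C$. Recall that $p\in R$ is a projection of trace $1/2$.

\begin{lemma}\label{grow}
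In this setting let $Y$ be a selfadjoint $5$-tuple, $y$ a selfadjoint $n$-tuple, $\eta>0$ and $\lambda\geq1$. There is an $n$-tuple $v$ of selfadjoint contractions in $pMp$ with
\[ \kappa_{\eta/\lambda}(Y,y+\eta v)\geq\kappa_\eta(Y,y)+\tfrac n4\log\lambda-Cn. \]
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(3) we may assume that $(Y,y)$ lies in $P_l=P*W^*(S_1,\dots,S_l)$ for some $l$. Put $v_i=pS_{l+i}p$. Let $p_k$ be a projection within $o(1)$ of $\iota_k(p)$, and let $Z$ be an $n$-tuple of independent GUE matrices normalized like the $S_i$.

Fix $\cO$. We claim that for a fine enough $\cO'$, all large $k$, and every $\rho\in\Xi_k(\cO')$, the following holds with probability at least $1/2$: we have $|Z|_2\leq1$, and the point
\[ \xi(\rho,Z)=\big(\rho(Y),\ \rho(y)+\eta p_kZp_k\big) \]
is within $\eta/\lambda$ of $\Omega=\{\rho'(Y,y+\eta v):\rho'\in\Xi_k(\cO)\}$. To construct $\rho'$, keep $\rho$ on $P_l$, and send $S_{l+1},S_{l+2},\dots$ to $Z$ and further independent GUE matrices, truncated to norm $1$. By the uniform form of asymptotic freeness \cite{VF}, any given finite set of moments is nearly correct with high probability. Kaplansky's density theorem then extends the assignment to an element of $\Xi_k(\cO)$.

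Choose a maximal set of $\rho\in\Xi_k(\cO')$ with mutual $d_{(Y,y)}$-distances greater than $5\eta$. It has at least $K_{10\eta}(\Xi_k(\cO'),d_{(Y,y)})$ elements. The $\eta/\lambda$-neighborhood of a set of diameter $\eta/\lambda$ can contain points $\xi(\rho,Z)$ with $|Z|_2\leq1$ for only one of these $\rho$. For that $\rho$ it contains $\xi(\rho,Z)$ with probability at most $(C/\lambda)^{n(\operatorname{rank}p_k)^2}$, by the bound on the Gaussian density. Thus
\[ K_{\eta/\lambda}(\Omega)\geq\tfrac12\,(\lambda/C)^{n(\operatorname{rank}p_k)^2}K_{10\eta}(\Xi_k(\cO'),d_{(Y,y)}). \]
Since $\operatorname{rank}p_k=(\frac12+o(1))k$, the result follows from Lemma \ref{basic}.
\end{proof}

\begin{theorem}\label{all}
Let $M\cong P*L(F_\infty)$, where $P$ is a separable, embeddable tracial von Neumann algebra. For every $\phi\in\mathcal L$ there is a generating set $G$ for $M$ with $\phi_G\sim\phi$.
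\end{theorem}

\begin{proof}
Take $\phi$ Lipschitz, as in the definition of $\mathcal L$, and put
\[ \beta(s)=\min\Big(\tfrac14,\ s^{-1}+\operatorname*{ess\,sup}_{t\geq s}(1-\phi'(t))_+\Big),\qquad\theta(s)=\phi(s)-\int_0^s(1-\beta). \]
Then $\beta$ decreases to $0$. The function $\theta$ is Lipschitz, and $\theta'(s)\geq1/s$ for almost all large $s$. By Lemma \ref{anchor} it suffices to find a generating tuple, dominated by $b_\beta$, for which $\kappa_{e^{-s}}\sim\theta(s)$.

Let $C_1\geq1$ be an absolute constant, specified below. Put $\lambda=e^{8C_1}$ and fix an integer $n\geq8\Lip(\theta)$. For large $j$ define $s_j$ by $\theta(s_j)=C_1nj$, and put $\eta_j=e^{-s_j}$. Then $\eta_{j+1}\leq\eta_j/\lambda$. Theorem \ref{flat} gives a generating $5$-tuple $Y$, dominated by $b_\beta$, and an index $j_0$ with $\kappa_{\eta_j,\eta_{j+1}}(Y)\leq C$ for $j\geq j_0$.

Suppose $j\geq j_0$ and $\eta_{j+1}\leq\eta\leq\eta_j$. If $y'$ is obtained from an $n$-tuple $y$ in $pMp$ by Corollary \ref{round2} with the scales $(\eta,\eta_{j+1})$, then Lemma \ref{basic} gives
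\begin{equation}\label{step}
|\kappa_{\eta_{j+1}}(Y,y')-\kappa_\eta(Y,y)|\leq Cn.
\end{equation}
We take $C_1$ larger than the sum of the absolute constants in \eqref{step} and Lemma \ref{grow}.

Define $n$-tuples $y_j$ in $pMp$ recursively, starting with $y_{j_0}=0$. Write $k_j=\kappa_{\eta_j}(Y,y_j)$.
\begin{itemize}
\item If $k_j\geq\theta(s_j)$, obtain $y_{j+1}$ by rounding $y_j$ with $\eta=\eta_j$. Then $|k_{j+1}-k_j|\leq C_1n$.
\item If $k_j<\theta(s_j)$, take $v$ from Lemma \ref{grow} at the scale $\eta_j$, and obtain $y_{j+1}$ by rounding $y_j+\eta_jv$ with $\eta=\eta_j/\lambda$. Then $k_{j+1}-k_j\geq\frac n4\log\lambda-C_1n=C_1n$. By Lemma \ref{basic}, this difference is also bounded above independently of $j$.
\end{itemize}
Thus $k_j-\theta(s_j)$ has bounded increments. It does not increase when it is nonnegative, and it does not decrease when it is negative. So it is bounded.

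We have $\|y_{j+1}\|\leq\|y_j\|+\eta_j$ and $|y_{j+1}-y_j|_2\leq2\eta_j$. Hence the $y_j$ converge to a tuple $y$ in $pMp$ with $|y-y_j|_2\leq4\eta_j$. By Lemma \ref{basic}(3), $\kappa_{\eta_j}(Y,y)-\theta(s_j)$ is bounded. Monotonicity between consecutive $s_j$ gives $\kappa_{e^{-s}}(Y,y)\sim\theta(s)$. Finally $(Y,y)$ generates $M$, and it is dominated by $b_\beta$ because $p\leq b_\beta^2$.
\end{proof}

\begin{corollary}\label{main}
Every separable, embeddable $\mathrm{II}_1$-factor $M$ satisfies $\mathcal C\subset\mathcal P(M)\subset\mathcal L$. Moreover:
\begin{enumerate}
\item $\mathcal P(M)=\mathcal C$ if and only if $M$ is strongly $1$-bounded;
\item $\mathcal P(M)=\mathcal L$ if $M=L(F_r)$ with $1<r\leq\infty$, or if $M$ is a free product of two $\mathrm{II}_1$-factors.
\end{enumerate}
\end{corollary}

\begin{proof}
The inclusions are Theorem \ref{convex} and Lemma \ref{split}. If $M$ is strongly $1$-bounded, then $\mathcal P(M)\subset\mathcal C$ by Theorem \ref{haus}. Conversely, $\phi(s)-s$ is bounded above for every $\phi\in\mathcal C$. So if $\mathcal P(M)=\mathcal C$, then a generating set containing $x_0$ shows that $M$ is strongly $1$-bounded.

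By \cite{O}, $L(F_r)\cong L(F_\infty)$ for all $r>1$, and Theorem \ref{all} applies. For $\mathrm{II}_1$-factors $M_1,M_2$, the compression formula of \cite{DR} gives
\begin{align*}
(M_1*M_2)_{1/2}&\cong(M_1)_{1/2}*(M_2)_{1/2}*L(F_3),\\
(M_1*M_2*L(F_\infty))_{1/2}&\cong(M_1)_{1/2}*(M_2)_{1/2}*L(F_\infty).
\end{align*}
Hence $M_1*M_2\cong M_1*M_2*L(F_\infty)$, and Theorem \ref{all} applies again.
\end{proof}

Part (2) is the only place where the isomorphism theorem of \cite{O} is used, as opposed to its method.

\begin{remark}
Taking $\phi(s)=s$ shows that every separable, embeddable $\mathrm{II}_1$-factor has a generating set with $\mathbb K_\epsilon(G)=|\log\epsilon|+O(1)$. So even the two-sided condition $-\infty<\mathbb P^1(G)<\infty$ does not imply strong $1$-boundedness.

Now let $\phi'$ alternate between two values $1\leq\alpha<\alpha'$ on rapidly growing intervals. We obtain a generating set $G$ for $L(F_2)$ with $\liminf\phi_G(s)/s=\alpha$ and $\delta_0(G)=\alpha'$. The free Hausdorff dimension of \cite{JF} is at most this lower limit, directly from its definition. Thus the free Hausdorff dimension can be strictly smaller than $\delta_0$.
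\end{remark}

\end{document}
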